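\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\rn{\mathbb R^n}
\def\N{\mathbb N}
\def\D{\mathcal D}
\def\loc{\mathrm{loc}}
\numberwithin{equation}{section}

\begin{document}

\title[Higher-order embeddings: a short proof]
{A short proof of the reduction principle\\
for higher-order Sobolev embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Cianchi, Pick and Slav\'ikov\'a derives Sobolev embeddings of
every order, with arbitrary rearrangement-invariant norms, from a
one-dimensional inequality governed by the isoperimetric function. A short
and self-contained proof of this theorem is given, under its original
assumptions. The passage from one order to the next rests on a single
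pointwise estimate, obtained from scaling and the arithmetic--geometric mean
inequality. No intermediate function spaces are constructed. The description
of the optimal target and the iteration principle follow as well.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

It has been understood since the work of Maz'ya \cite{Ma1960} and of Federer
and Fleming \cite{FF} that an isoperimetric inequality carries with it a
family of first-order Sobolev inequalities. The link is the coarea formula,
and it accommodates both general measures and general rearrangement-invariant
norms. We refer to \cite{CP, EKP, MM} and to the monograph \cite{Mabook} for
various stages of this theory.

Derivatives of higher order are harder to reach by these means. Kerman and
Pick \cite{KP} treated Lipschitz domains by interpolation. Mart\'in and Milman
iterated pointwise first-order estimates, see \cite[Section~12]{MMsurvey}.
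Their bounds involve an average of the rearranged highest-order gradient, and
this causes a loss for norms close to that of $L^1$. The general problem was
settled by Cianchi, Pick and Slav\'ikov\'a \cite[Theorem~5.1]{CPS}, whose
reduction principle covers John domains, domains with cusps and the Gauss
space at once. They iterate optimal first-order embeddings, and identify the
resulting space through a delicate study of certain supremum operators. That
study was adapted to the half-line by Pe\v sa \cite{Pe}, and its conclusions
are used in later papers such as \cite{EMMP, Ku}. We know of no other proof of
the principle in its full generality.

The purpose of this paper is to show that one elementary pointwise estimate
can take the place of this machinery. Our proof of the reduction principle,
first-order case included, is contained in Section~\ref{S:proof}. Only
textbook facts on rearrangements, weak derivatives and the coarea formula are
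taken for granted.

\section{An overview}\label{S:over}

Let $I$ be a non-decreasing lower bound for the isoperimetric function of the
underlying domain, and set
\begin{equation}\label{E:R}
Rf(t)=\frac1{I(t)}\int_0^t f(r)\,dr \qquad\text{for } t\in(0,1].
\end{equation}
Disregard constants and lower-order terms for the moment, and let a star
denote the decreasing rearrangement. For a non-increasing weight $\phi$, the
coarea formula yields
\[
\int_0^1u^*\phi\,dt\lesssim\int_0^1|\nabla u|^*\,W\,dt
\]
whenever $W$ is a non-increasing majorant of $R\phi$. On the other hand, the
reduction principle follows by duality from
\begin{equation}\label{E:goal}
\int_0^1u^*\phi\,dt\lesssim\int_0^1|\nabla^m u|^*\,(R^m\phi)^*\,dt .
\end{equation}
The obstacle to an induction is that $R$ does not preserve monotonicity, and
rearranging between two applications of $R$ can change the outcome
substantially. For instance, if $I(t)=\sqrt t$ and $\phi=1$, then
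$R^2\phi(t)=\frac23t$, whereas $R((R\phi)^*)(t)$ is comparable to $\sqrt t$.

Our point is that the discrepancy disappears after one more rearrangement and
a dilation:
\begin{equation}\label{E:idea}
R\big((R^k\phi)^*\big)(t)\lesssim (R^{k+1}\phi)^*(t/2).
\end{equation}
This is Lemma~\ref{L:key}. It lets the first-order inequality carry the weight
$(R^k\phi)^*$ to the weight $(R^{k+1}\phi)^*$, and \eqref{E:goal} is reached
in $m$ steps.

Let us specify what we owe to \cite{CPS}. The plan of iterating first-order
inequalities, the operator $R$, and the majorants $\sup_{s\ge t}R^k\phi(s)$
all come from there. The scaling property \eqref{E:scale} below is a form of
\cite[Lemma~9.1]{CPS}, and the intermediate bound \eqref{E:RG} is a variant of
\cite[Proposition~9.4]{CPS}. In \cite{CPS} that proposition is proved by
passing to a left-continuous $I$, decomposing into intervals the set where
$R\phi$ lies below its majorant, and running an induction adapted to these
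intervals. An averaging operator and a down-dual norm then serve to remove the
supremum, and a chain of optimal spaces leads to the theorem
\cite[Proposition~8.3 and statements 9.2--9.7]{CPS}. Here the
arithmetic--geometric mean inequality replaces the decomposition and the
induction. The supremum is removed by the pointwise bound \eqref{E:sup}, and
function norms are needed only at the very end.

\section{Function spaces and the isoperimetric function}\label{S:spaces}

Throughout, $\Omega$ is a connected open subset of $\rn$, $n\ge1$, and
$d\nu=\omega\,dx$ is a probability measure on $\Omega$, whose density
$\omega\ge0$ is Borel and positive a.e. We abbreviate the norm of
$L^1(\Omega,\nu)$ to $\|\cdot\|_1$, and agree that $0\cdot\infty=0$. The class
of bounded non-increasing functions $\phi:(0,1]\to[0,\infty)$ is denoted by
$\D$.

We use the left-continuous version of the \emph{decreasing rearrangement},
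\[
u^*(t)=\sup\{\lambda\ge0:\nu(\{|u|\ge\lambda\})\ge t\}
\qquad\text{for } t\in(0,1],
\]
and likewise for functions on $(0,1)$ with the Lebesgue measure. It differs
from the right-continuous version on a countable set at most. The
Hardy--Littlewood inequality reads
\begin{equation}\label{E:HL}
\int_\Omega|uv|\,d\nu\le\int_0^1u^*v^*\,dt .
\end{equation}
If $f,g\ge0$ are non-increasing and $0<\theta\le1$, then
\begin{equation}\label{E:dil}
\int_0^1f(t)g(\theta t)\,dt\le\int_0^1f(\theta t)g(\theta t)\,dt
\le\frac1\theta\int_0^1fg\,dt .
\end{equation}

A \emph{rearrangement-invariant function norm} $\|\cdot\|_{X(0,1)}$ is
understood in the sense of \cite{BS}. Thus it is a monotone norm with the
Fatou property, which is finite on constants, dominates a positive multiple of
the $L^1$ norm, and depends only on the rearrangement. The space
$X(\Omega,\nu)$ is normed by $\|u\|_{X(\Omega,\nu)}=\|u^*\|_{X(0,1)}$, and we
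write $\|\cdot\|_X$ for either norm. The \emph{associate norm}
$\|g\|_{X'}=\sup\{\int_0^1|fg|\,dt:\|f\|_X\le1\}$ is again a
rearrangement-invariant function norm. One has $X''=X$ and
\begin{equation}\label{E:dual}
\|u\|_X=\sup\Big\{\int_0^1u^*\phi\,dt:\ \phi\in\D,\ \|\phi\|_{X'}\le1\Big\}
\end{equation}
for every measurable $u$. See \cite[Chapter~1, Theorem~2.7, and Chapter~2,
Proposition~4.2]{BS}; bounded $\phi$ suffice by monotone convergence. An arrow
between two spaces stands for a continuous embedding.

The \emph{perimeter} of a measurable set $E\subset\Omega$ is
$P_\nu(E,\Omega)=\int_{\Omega\cap\partial^ME}\omega\,d\mathcal H^{n-1}$, with
$\partial^ME$ its essential boundary. The \emph{isoperimetric function} is
\[
I_{\Omega,\nu}(s)=\inf\{P_\nu(E,\Omega):s\le\nu(E)\le\tfrac12\}
\qquad\text{for } s\in[0,\tfrac12].
\]
The coarea formula \cite[Theorems~3.40, 3.59 and~3.61]{AFP}, applied to
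$(v-\alpha)_+$ and integrated against $\omega$, gives
\begin{equation}\label{E:coarea}
\int_{\{v>\alpha\}}|\nabla v|\,d\nu
=\int_\alpha^\infty P_\nu(\{v>\lambda\},\Omega)\,d\lambda
\end{equation}
for $v\in W^{1,1}_{\loc}(\Omega)$ and $\alpha\in\mathbb R$.

Let $\nabla^ku$ be the array of all weak derivatives of $u$ of order $k$, with
$\nabla^0u=u$, and let $|\nabla^ku|$ be its Euclidean norm. If
$u\in W^{m,1}_{\loc}(\Omega)$ and $k<m$, then, by the chain rule,
\begin{equation}\label{E:chain}
|\nabla^ku|\in W^{1,1}_{\loc}(\Omega)\qquad\text{and}\qquad
\big|\nabla|\nabla^ku|\big|\le|\nabla^{k+1}u|\quad\text{a.e.}
\end{equation}
The Sobolev space $V^mX(\Omega,\nu)$ consists of those
$u\in W^{m,1}_{\loc}(\Omega)$ with $|\nabla^mu|\in X(\Omega,\nu)$, and
\[
\|u\|_{V^mX(\Omega,\nu)}=\|\nabla^mu\|_X+\sum_{k=0}^{m-1}\|\nabla^ku\|_1 .
\]
The finiteness of the last sum under our assumptions will be part of the
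proof. The subspace $V^m_\bot X(\Omega,\nu)$ is singled out by the conditions
$\int_\Omega\nabla^ku\,d\nu=0$ for $0\le k<m$.

\section{Main results}\label{S:main}

From now on, $I:[0,1]\to[0,\infty)$ is a non-decreasing function such that
\begin{equation}\label{E:isop}
I_{\Omega,\nu}(s)\ge cI(cs)\qquad\text{for } s\in[0,\tfrac12]
\end{equation}
with some $c>0$, and
\begin{equation}\label{E:K}
K:=\sup_{0<t\le1}\frac t{I(t)}<\infty .
\end{equation}
These are the assumptions (5.1) and (5.2) of \cite{CPS}. Decreasing $c$
preserves \eqref{E:isop}, so we suppose that $c\le1$. The three theorems below
are Theorems~5.1, 5.4 and~5.7 of \cite{CPS}.

\begin{thm}\label{T:red}{\bf [Reduction principle]}
Suppose that \eqref{E:isop} and \eqref{E:K} are in force, and that $m\in\N$.
Let $\|\cdot\|_{X(0,1)}$ and $\|\cdot\|_{Y(0,1)}$ be rearrangement-invariant
function norms for which
\begin{equation}\label{E:hyp}
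\bigg\|\int_t^1\frac{f(s)}{I(s)}
\bigg(\int_t^s\frac{dr}{I(r)}\bigg)^{m-1}ds\bigg\|_{Y(0,1)}
\le C_1\|f\|_{X(0,1)}
\end{equation}
with a constant $C_1$ independent of the nonnegative function $f\in X(0,1)$.
Then
\begin{equation}\label{E:emb}
V^mX(\Omega,\nu)\to Y(\Omega,\nu).
\end{equation}
Furthermore, for a suitable constant $C_2$,
\begin{equation}\label{E:poinc}
\|u\|_{Y(\Omega,\nu)}\le C_2\|\nabla^mu\|_{X(\Omega,\nu)}
\qquad\text{for all } u\in V^m_\bot X(\Omega,\nu).
\end{equation}
\end{thm}

\begin{remark}\label{R:mon}
It is enough to test \eqref{E:hyp} on non-increasing functions
\cite[Corollary~9.8]{CPS}. This fact plays no role in our proof of
Theorem~\ref{T:red}. We recover it at the end of Section~\ref{S:rest}, with
$C_1$ multiplied by $m+2$.
\end{remark}

The best target that Theorem~\ref{T:red} can provide is described by the
functional
\begin{equation}\label{E:opt}
\|f\|_{X'_{m,I}}=(m-1)!\,\|R^mf^*\|_{X'},
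\end{equation}
where $R^m$ is the $m$-th iterate of the operator \eqref{E:R}. Its explicit
form is given in \eqref{E:kernel}.

\begin{thm}\label{T:opt}{\bf [Optimal target]}
Let $I$, $m$ and $X$ be as in Theorem~\ref{T:red}. Then \eqref{E:opt} defines
a rearrangement-invariant function norm. If $X_{m,I}$ is its associate space,
then \eqref{E:emb} and \eqref{E:poinc} hold with $Y=X_{m,I}$, and
$X_{m,I}\to Y$ for every $Y$ obeying \eqref{E:hyp}. In particular, $X_{m,I}$
is the smallest rearrangement-invariant target in \eqref{E:emb}, or in
\eqref{E:poinc}, whenever $(\Omega,\nu)$ is such that the statement in
question implies \eqref{E:hyp}.
\end{thm}

Finally, nothing is lost when these targets are formed in several stages.

\begin{thm}\label{T:iter}{\bf [Iteration principle]}
Let $I$ and $X$ be as in Theorem~\ref{T:red}. For all $k,h\in\N$, the spaces
$(X_{k,I})_{h,I}$ and $X_{k+h,I}$ coincide, and their norms are equivalent.
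\end{thm}

\section{Proof of the reduction principle}\label{S:proof}

The operator $R$ preserves order and, by \eqref{E:K}, maps bounded functions
to bounded functions. Put $d(r,s)=\int_r^s\frac{d\rho}{I(\rho)}$. Since
$\int_r^sd(r,\rho)^{k-1}\frac{d\rho}{I(\rho)}=\frac1k\,d(r,s)^k$, Fubini's
theorem and induction give
\begin{equation}\label{E:kernel}
R^kf(s)=\frac1{I(s)}\int_0^sf(r)\,\frac{d(r,s)^{k-1}}{(k-1)!}\,dr
\qquad\text{for } f\ge0 \text{ and } k\ge1 .
\end{equation}
As usual, $R^0$ is the identity.

\begin{lemma}\label{L:key}
Let $\phi\in\D$, $k\in\N\cup\{0\}$ and $\gamma_k=(2k+1)2^{k+1}$. Then
\[
R\big((R^k\phi)^*\big)(t)\le\gamma_k\,(R^{k+1}\phi)^*(t/2)
\qquad\text{for } t\in(0,1].
\]
\end{lemma}

\begin{proof}
Write $w_j=R^j\phi$, $G_j(t)=\sup_{t\le s\le1}w_j(s)$ and $a(t)=t/I(t)$. The
identity
\[
\frac{w_{j+1}(t)}{t^{j+1}}=\frac1{I(t)}\int_0^1\frac{w_j(\rho t)}{t^j}\,d\rho
\]
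shows, by induction on $j\ge0$, that $t^{-j}w_j(t)$ is non-increasing. Thus
\begin{equation}\label{E:scale}
w_j(r)\ge(r/s)^jw_j(s)\qquad\text{for } 0<r\le s\le1 .
\end{equation}
We draw two consequences. First, if $s\ge t$, then $w_j\ge2^{-j}w_j(s)$ on
$[s/2,s]$, an interval of length at least $t/2$. Hence
\begin{equation}\label{E:sup}
G_j(t)\le2^jw_j^*(t/2).
\end{equation}
Second, integrating \eqref{E:scale} over $r\in(0,s)$ gives
$aw_j\le(j+1)w_{j+1}$, whence
\begin{equation}\label{E:diag}
a^kw_1\le(k+1)!\,w_{k+1}.
\end{equation}

In view of \eqref{E:sup}, it suffices to prove that
\begin{equation}\label{E:RG}
R(w_k^*)(t)\le(2k+1)\,G_{k+1}(t).
\end{equation}
This is clear for $k=0$, since $w_0^*=\phi$ a.e. Let $k\ge1$. From
$w_k\le w_k\chi_{(0,t)}+G_k(t)$ we get
$w_k^*\le(w_k\chi_{(0,t)})^*+G_k(t)$, and integration over $(0,t)$ yields
\begin{equation}\label{E:split}
R(w_k^*)(t)\le w_{k+1}(t)+a(t)G_k(t).
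\end{equation}
To bound the last term, fix $s\in[t,1]$, and choose $\tau\in\{t,s\}$ with
$a(\tau)=\max\{a(t),a(s)\}$. As $\tau\le s$ and $\phi$ is non-increasing,
\[
w_1(s)=\frac{a(s)}s\int_0^s\phi\,dr
\le\frac{a(\tau)}\tau\int_0^\tau\phi\,dr=w_1(\tau).
\]
By the arithmetic--geometric mean inequality,
\[
a(\tau)\,\frac{d(r,s)^{k-1}}{(k-1)!}
\le\frac{a(\tau)^k}{k!}+(k-1)\,\frac{d(r,s)^k}{k!}.
\]
Multiply by $\phi(r)/I(s)$ and integrate over $r\in(0,s)$. Using
\eqref{E:kernel}, and then $w_1(s)\le w_1(\tau)$ and \eqref{E:diag}, we obtain
\begin{align*}
a(t)w_k(s)\le a(\tau)w_k(s)
&\le\frac{a(\tau)^k}{k!}\,w_1(s)+(k-1)w_{k+1}(s)\\
&\le(k+1)w_{k+1}(\tau)+(k-1)w_{k+1}(s)\le2k\,G_{k+1}(t).
\end{align*}
Therefore $a(t)G_k(t)\le2k\,G_{k+1}(t)$, and \eqref{E:split} gives
\eqref{E:RG}.
\end{proof}

The next lemma is the classical first-order argument (compare
\cite{Mabook, MM}), written in terms of weights.

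\begin{lemma}\label{L:first}
Let $\psi,W\in\D$ satisfy $R\psi\le W$ in $(0,1]$. Let
$v\in W^{1,1}_{\loc}(\Omega)$ be nonnegative, and let $b\ge0$ be such that
$\nu(\{v>b\})\le\frac12$. Then
\[
\int_0^1v^*\psi\,dt\le\int_0^1\big(c^{-3}|\nabla v|^*+I(1)\,b\big)W\,dt .
\]
\end{lemma}

\begin{proof}
For $\lambda\ge0$, put $\mu(\lambda)=\nu(\{v>\lambda\})$ and
$p(\lambda)=P_\nu(\{v>\lambda\},\Omega)$. Given $\tau\in(0,1]$, let $\alpha$
be the least $\lambda\ge0$ with $\mu(\lambda)\le\tau$. By \eqref{E:coarea} and
\eqref{E:HL},
\[
\int_{\{\mu\le\tau\}}p\,d\lambda=\int_{\{v>\alpha\}}|\nabla v|\,d\nu
\le\int_0^\tau|\nabla v|^*\,dt .
\]
Each nonempty set $\{t\in(0,1]:W(ct)>\sigma\}$ is an interval $(0,\tau)$ or
$(0,\tau]$. Apply the last inequality with this $\tau$, and integrate over
$\sigma>0$. With the convention $W(0)=0$, and by \eqref{E:dil}, we find that
\begin{equation}\label{E:layer}
\int_0^\infty p(\lambda)W(c\mu(\lambda))\,d\lambda
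\le\int_0^1|\nabla v|^*(t)W(ct)\,dt\le\frac1c\int_0^1|\nabla v|^*W\,dt .
\end{equation}
Now let $\Psi(s)=\int_0^s\psi\,dt$, so that
$\int_0^1v^*\psi\,dt=\int_0^\infty\Psi(\mu(\lambda))\,d\lambda$ and
$\Psi\le IW$. For $\lambda\le b$ we use the bound
\[
\Psi(\mu(\lambda))\le\Psi(1)\le I(1)W(1)\le I(1)\int_0^1W\,dt .
\]
For $\lambda>b$ we have $s:=\mu(\lambda)\le\frac12$, and hence
$p(\lambda)\ge cI(cs)$ by \eqref{E:isop}. Since $\Psi$ is concave,
\[
\Psi(s)\le c^{-1}\Psi(cs)\le c^{-1}I(cs)W(cs)\le c^{-2}p(\lambda)W(cs).
\]
It remains to integrate in $\lambda$ and apply \eqref{E:layer}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T:red}}]
We first deal with the lower-order terms. Let $z\in W^{1,1}_{\loc}(\Omega)$,
and let $M$ be a median of $z$ with respect to $\nu$. Lemma~\ref{L:first},
with $v=(z-M)_\pm$, $b=0$, $\psi=1$ and $W=K$, gives
$\|z-M\|_1\le Kc^{-3}\|\nabla z\|_1$. So $z$ is $\nu$-integrable if $\nabla z$
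is. If also $\int_\Omega z\,d\nu=0$, then $|M|\le\|z-M\|_1$, and
$\|z\|_1\le2Kc^{-3}\|\nabla z\|_1$. Given $u\in V^mX(\Omega,\nu)$, apply this
to the components of $\nabla^{m-1}u,\dots,\nabla^0u$ in turn, and recall that
$X\to L^1$. It follows that the numbers
\[
\beta_k=\sum_{0\le j<k}\|\nabla^ju\|_1,\qquad 0\le k\le m,
\]
are finite, and that, with $C'$ independent of $u$,
\begin{equation}\label{E:lower}
\beta_m\le C'\|\nabla^mu\|_X\qquad\text{if } u\in V^m_\bot X(\Omega,\nu).
\end{equation}

Next, fix $\phi\in\D$ and set, for $0\le k\le m$,
\[
v_k=|\nabla^ku|+\beta_k,\qquad w_k=R^k\phi .
\]
Let $k<m$. Then $\|v_k\|_1=\beta_{k+1}$, so that
$\nu(\{v_k>2\beta_{k+1}\})\le\frac12$. Moreover,
$|\nabla v_k|^*+\beta_{k+1}\le v_{k+1}^*$ by \eqref{E:chain}. Thanks to
Lemma~\ref{L:key}, we may use Lemma~\ref{L:first} with $v=v_k$,
$b=2\beta_{k+1}$, $\psi=w_k^*$ and $W(t)=\gamma_kw_{k+1}^*(t/2)$. With
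$C_0=\max\{c^{-3},2I(1)\}$, this and \eqref{E:dil} give
\[
\int_0^1v_k^*w_k^*\,dt
\le C_0\gamma_k\int_0^1v_{k+1}^*(t)\,w_{k+1}^*(t/2)\,dt
\le2C_0\gamma_k\int_0^1v_{k+1}^*w_{k+1}^*\,dt .
\]
Combining these inequalities for $k=0,\dots,m-1$, we arrive at
\begin{equation}\label{E:main}
\int_0^1u^*\phi\,dt\le C\int_0^1v_m^*w_m^*\,dt
\le C\big(\|\nabla^mu\|_X+\|1\|_X\,\beta_m\big)\|R^m\phi\|_{X'},
\end{equation}
where $C$ depends only on $m$, $c$ and $I(1)$.

Finally, let $Tf$ be the function whose norm appears on the left-hand side of
\eqref{E:hyp}. By \eqref{E:kernel} and Fubini's theorem,
\begin{equation}\label{E:adj}
(m-1)!\int_0^1f\,R^m\phi\,dt=\int_0^1\phi\,Tf\,dt\qquad\text{for } f\ge0 .
\end{equation}
By \eqref{E:hyp}, the right-hand side is at most $C_1\|f\|_X\|\phi\|_{Y'}$.
Hence
\begin{equation}\label{E:hypdual}
(m-1)!\,\|R^m\phi\|_{X'}\le C_1\|\phi\|_{Y'}\qquad\text{for } \phi\in\D .
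\end{equation}
Insert this into \eqref{E:main} and take the supremum over $\phi\in\D$ with
$\|\phi\|_{Y'}\le1$. By \eqref{E:dual},
\[
\|u\|_Y\le\frac{CC_1}{(m-1)!}\big(\|\nabla^mu\|_X+\|1\|_X\,\beta_m\big).
\]
This is \eqref{E:emb}, and \eqref{E:poinc} follows through \eqref{E:lower}.
\end{proof}

\section{Proofs of the remaining results}\label{S:rest}

\begin{proof}[{\bf Proof of Theorem~\ref{T:opt}}]
The functional \eqref{E:opt} is plainly homogeneous, monotone and
rearrangement-invariant, and it has the Fatou property by monotone
convergence. The subadditivity of $f\mapsto\int_0^tf^*\,dr$
\cite[Chapter~2, (3.10)]{BS} means that $R((f+g)^*)\le Rf^*+Rg^*$. Applying
$R^{m-1}$ yields the triangle inequality. Since $I\le I(1)$ and
$\int_0^tf^*\,dr\ge t\|f\|_{L^1(0,1)}$, we have
\[
R^mf^*(t)\ge\frac{t^m}{m!\,I(1)^m}\,\|f\|_{L^1(0,1)},
\qquad\text{while}\qquad R^m1\le K^m .
\]
These bounds give the remaining axioms.

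The proof of Theorem~\ref{T:red} uses \eqref{E:hyp} only through
\eqref{E:hypdual}, which holds for $Y=X_{m,I}$ by definition. Thus
\eqref{E:emb} and \eqref{E:poinc} hold for this target. If $Y$ obeys
\eqref{E:hyp}, then \eqref{E:hypdual} reads
$\|\phi\|_{X'_{m,I}}\le C_1\|\phi\|_{Y'}$ for $\phi\in\D$, and
$X_{m,I}\to Y$ by \eqref{E:dual}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T:iter}}]
By \eqref{E:dual}, it suffices to compare the two associate norms at a
function $\phi\in\D$. Let $w_j=R^j\phi$. Up to factorials, these norms are
$\|R^k(w_h^*)\|_{X'}$ and $\|w_{k+h}\|_{X'}$. We claim that
\[
w_{k+h}(t)\le R^k(w_h^*)(t)\le C_{k,h}\,w_{k+h}^*(t/2)
\qquad\text{for } t\in(0,1].
\]
The first inequality is obtained by applying $R^{k-1}$ to $Rw_h\le R(w_h^*)$,
a consequence of \eqref{E:HL}. The second follows from Lemma~\ref{L:key} by
induction on $k$, because $R(g(\cdot/2))\le2Rg$ for $g\in\D$, by
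\eqref{E:dil}. To conclude, note that
$\|w_{k+h}^*(\cdot/2)\|_{X'}\le2\|w_{k+h}\|_{X'}$, by \eqref{E:dil} and
\eqref{E:dual}.
\end{proof}

\begin{proof}[{\bf Proof of Remark~\ref{R:mon}}]
We borrow the idea behind the level function (see \cite{Si}). Assume
\eqref{E:hyp} for non-increasing functions. Let $\phi\in\D$ and $w=R^m\phi$.
By \eqref{E:scale}, $sw(s)\le(m+1)\int_0^sw\,dr$, so that \eqref{E:split},
multiplied by $I(t)$, gives
\[
\int_0^tw^*\,dr\le(m+2)\max_{t\le s\le1}\frac ts\int_0^sw\,dr .
\]
Let $f\ge0$ be simple, and write $f^*=\sum_i\alpha_i\chi_{(0,t_i]}$ with
$\alpha_i>0$. Choose $s_i$ attaining the maximum for $t=t_i$, and put
$g=\sum_i\alpha_i\frac{t_i}{s_i}\chi_{(0,s_i]}$. Then $g$ is non-increasing,
and $\int_0^1fw\,dt\le\int_0^1f^*w^*\,dt\le(m+2)\int_0^1gw\,dt$. Since
$s_i\ge t_i$, we have $\int_0^1g\psi\,dt\le\int_0^1f^*\psi\,dt$ for every
$\psi\in\D$, and so $\|g\|_X\le\|f\|_X$ by \eqref{E:dual}. Hence, by
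\eqref{E:adj},
\[
\int_0^1\phi\,Tf\,dt\le(m+2)\int_0^1\phi\,Tg\,dt
\le(m+2)\,C_1\|f\|_X\|\phi\|_{Y'} .
\]
As $Tf$ is non-increasing, \eqref{E:dual} yields
$\|Tf\|_Y\le(m+2)C_1\|f\|_X$. Monotone convergence extends this bound to every
nonnegative $f\in X(0,1)$.
\end{proof}

\end{document}
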